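\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Banach Lie-Poisson spaces and $W^\ast$-algebras:\\
an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Odzijewicz and Ratiu which
identifies Banach Lie-Poisson spaces with coadjoint invariant preduals of
Banach Lie algebras and places the preduals of $W^\ast$-algebras among them.
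The invariance of the predual of a $W^\ast$-algebra is derived from one norm
inequality and a partition of unity on an interval. No part of the theory of
von Neumann algebras is used.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{section: introduction}

This paper is concerned with the result on which Odzijewicz and Ratiu [2003]
based the theory of Banach Lie-Poisson spaces. Our aim is to prove it
completely from the first notions of calculus, of Banach space duality, and
of $C^\ast$-algebras.

It has been known since Lie [1890] that a linear Poisson bracket on a finite
dimensional vector space amounts to a Lie bracket on its dual. On a Banach
space $\fb$, the Hamiltonian vector fields of such a bracket may take their
values in $\fb^{\ast\ast}$ instead of $\fb$. Odzijewicz and Ratiu showed that
this is the only obstruction: $\fb$ is a Banach Lie-Poisson space exactly when
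$\fb^\ast$ is a Banach Lie algebra whose coadjoint action preserves $\fb$.
This correspondence is an isomorphism of categories, and it applies to the
predual of every $W^\ast$-algebra. The case of trace class operators had been
found by Bona [2000]. These three assertions are Theorems 4.2, 4.6, and 5.1 of
Odzijewicz and Ratiu [2003]. Together they form the main result announced in
the abstract of that paper, and all three are proved here in full generality.
Two steps require an argument: the Jacobi identity and the invariance of the
predual.

For the Jacobi identity, the original proof computes the derivative of the
bracket and then cancels a cyclic sum of nine terms. Neeb, Sahlmann, and
Thiemann [2014] reduce the identity for polynomials to the linear case, but
use the same computation for general smooth functions. We observe instead
that the cyclic sum vanishes at a critical point of any one of its arguments,
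so that all three can be replaced by linear functions. That this sum is a
tensor is a classical fact, usually expressed by means of the Schouten
bracket; see Marsden and Ratiu [1994], Chapter 10, and, for the infinite
dimensional versions of Cabau and Pelletier, the survey of Goli\'nski,
Rahangdale, and Tumpach [2024]. We claim no novelty for this principle. We
give it a direct proof of a few lines, which then replaces the computation.

The invariance of the predual is the deeper step, and it is here that our
argument is new, as far as we are aware. Odzijewicz and Ratiu obtain it by
quoting the separate weak$^\ast$ continuity of the product of a
$W^\ast$-algebra. Two proofs of this theorem are in use. The one of Sakai
[1956], [1971], \S1.7, shows first that the positive cone is weak$^\ast$
closed, deduces that the algebra is monotone complete and hence densely
spanned by its projections, and then studies the corners cut out by a
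projection. The quicker one goes back to Tomiyama [1957]. It rests on the
Sherman-Takeda theorem, by which the bidual of a $C^\ast$-algebra is a von
Neumann algebra, and on the bimodule property of contractive idempotent maps
onto subalgebras. The shortest version known to us is in Blecher and Magajna
[2005], \S3; see also Str\u{a}til\u{a} [1981], Theorem 9.1, Effros, Ozawa, and
Ruan [2001], Theorem 2.5, and Daws [2026], \S3. There the bimodule property is
proved by passing to biduals once more, reducing to projections by the
spectral theorem, and comparing two quadratic polynomials in a large
parameter.

We borrow this last comparison and discard everything that precedes it. In
both proofs the preparatory theory serves to produce projections, and it turns
out that none are needed. Applied to a continuous function of a self-adjoint
element, supported in an interval of length $2/n$, the comparison gives an
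error of $1/n$ in place of zero. There are only $2n+1$ such errors and they
add in squares, so they disappear in the limit.

The paper is organized in three further sections. In
\S\ref{section: manifolds} the definitions are fixed and the Jacobi identity
is reduced to first derivatives. The characterization of Banach Lie-Poisson
spaces and its categorical form are proved in \S\ref{section: spaces}.
Preduals of $W^\ast$-algebras are treated in \S\ref{section: preduals}.

\section{Banach Poisson manifolds}
\label{section: manifolds}

Banach spaces may be real or complex; in the complex case ``smooth'' means
holomorphic. We write $\langle\cdot,\cdot\rangle$ for the pairing of
$\fb^\ast$ with $\fb$ and $D$ for the Fr\'echet derivative. The space $\fb$ is
regarded, isometrically, as a closed subspace of $\fb^{\ast\ast}$. The
{\bfi Jacobiator\/} of a bilinear operation $\{\cdot,\cdot\}$ on functions is
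\[
J(f,g,h):=\{\{f,g\},h\}+\{\{g,h\},f\}+\{\{h,f\},g\}.
\]

\begin{definition}
\label{Poisson definition}
A {\bfi Banach Poisson manifold\/} is a Banach manifold $P$ with a bracket
$\{f,g\}=\varpi(df,dg)$, where $\varpi$ is a smooth field of bounded skew
symmetric bilinear forms on the cotangent spaces, such that
\begin{enumerate}
\item[{\rm (i)}] $J=0$;
\item[{\rm (ii)}] for all $p\in P$ and $x\in T_p^\ast P$, the element
$\varpi_p(\cdot,x)$ of $T_p^{\ast\ast}P$ belongs to $T_pP$.
\end{enumerate}
The {\bfi Hamiltonian vector field\/} of $h$ is $X_h:=\varpi(\cdot,dh)$.
\end{definition}

The Leibniz rule holds automatically. This is Definition 2.1 of Odzijewicz and
Ratiu [2003], with the tensor $\varpi$ to which that definition refers made
explicit. As Belti\c{t}\u{a}, Goli\'nski, and Tumpach [2018] pointed out, its
existence has to be assumed, because a derivation of the smooth functions on a
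Banach space can involve second derivatives. For the same reason the next
lemma is deduced from the existence of the vector fields $X_h$ and not from
the Leibniz rule.

\begin{lemma}
\label{first order}
Let $\{\cdot,\cdot\}$ be a skew symmetric bilinear operation on
$C^\infty(P)$. Suppose that for each $h$ there is a smooth vector field $X_h$
such that $\{f,h\}=X_h[f]$ for all $f$. Then $J(f,g,h)(p)$ depends only on
$df(p)$, $dg(p)$, and $dh(p)$.
\end{lemma}

\noindent\textbf{Proof}. Since $J$ is trilinear and invariant under cyclic
permutations, it suffices to show that
\[
J(f,g,h)=X_h[X_g[f]]-X_g[X_h[f]]-X_{\{g,h\}}[f]
\]
vanishes at $p$ if $df(p)=0$. In a chart, all that remains of the right hand
side at such a point is
$D^2f(p)(X_h(p),X_g(p))-D^2f(p)(X_g(p),X_h(p))$, and this is zero by the
symmetry of the second derivative. \quad $\blacksquare$

\section{Banach Lie-Poisson spaces}
\label{section: spaces}

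By a {\bfi Banach Lie algebra\/} we mean a Banach space $\fg$ with a bounded
Lie bracket. For $x\in\fg$, the dual of $\ad_x:=[x,\cdot]$ is denoted by
$\ad_x^\ast:\fg^\ast\to\fg^\ast$.

\begin{definition}
A {\bfi Banach Lie-Poisson space\/} is a Banach space $\fb$ with a structure
of Banach Poisson manifold whose bracket restricts to a Banach Lie algebra
bracket $[\cdot,\cdot]$ on the space $\fb^\ast\subset C^\infty(\fb)$ of
continuous linear functions.
\end{definition}

\begin{theorem}
\label{characterization}
A real or complex Banach space $\fb$ is a Banach Lie-Poisson space precisely
when $\fb^\ast$ is a Banach Lie algebra with $\ad_x^\ast\fb\subset\fb$ for
every $x\in\fb^\ast$. The two brackets determine each other, and
\begin{equation}
\label{formulas}
\{f,g\}(b)=\langle[Df(b),Dg(b)],b\rangle,
\qquad
X_h(b)=-\ad^\ast_{Dh(b)}b.
\end{equation}
\end{theorem}

\noindent\textbf{Proof}. A continuous linear function is its own derivative.
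Hence the tensor of a Banach Lie-Poisson space satisfies
$\varpi_b(x,y)=\{x,y\}(b)$ for $x,y\in\fb^\ast$, that is,
\begin{equation}
\label{tensor}
\varpi_b(x,y)=\langle[x,y],b\rangle,
\qquad\text{or equivalently}\qquad
\varpi_b(\cdot,x)=-\ad_x^\ast b.
\end{equation}
This gives \eqref{formulas} and turns condition (ii) of Definition
\ref{Poisson definition} into $\ad_x^\ast\fb\subset\fb$.

Conversely, let $\fb^\ast$ be a Banach Lie algebra with this property and
define $\varpi$ by \eqref{tensor}. It is bounded and linear in $b$, hence
smooth. It satisfies (ii), and $\{x,y\}=[x,y]$ on $\fb^\ast$. The bilinear map
$(x,b)\mapsto\ad_x^\ast b$ from $\fb^\ast\times\fb$ to $\fb$ is bounded, so
each $X_h$ is smooth. Lemma \ref{first order} therefore applies on any open
subset of $\fb$. With $x=Df(b)$, $y=Dg(b)$, and $z=Dh(b)$, it gives
\[
J(f,g,h)(b)=J(x,y,z)(b)=0
\]
by the Jacobi identity of $\fb^\ast$. \quad $\blacksquare$
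\medskip

Let $\mathfrak{B}$ be the category of Banach Lie-Poisson spaces. Its morphisms
are the {\bfi linear Poisson maps\/}, that is, the bounded linear maps
$\phi:\fb_1\to\fb_2$ with $\{f\circ\phi,g\circ\phi\}_1=\{f,g\}_2\circ\phi$ for
all smooth $f$ and $g$. Let $\mathfrak{L}_0$ be the category of Banach Lie
algebras $\fg$ with a given predual $\fg_\ast\subset\fg^\ast$ invariant under
all $\ad_x^\ast$. Its morphisms are the bounded Lie algebra homomorphisms
whose duals map predual into predual.

\begin{theorem}
\label{categories}
The assignments $\fb\mapsto\fb^\ast$ and $\phi\mapsto\phi^\ast$ define a
contravariant isomorphism of $\mathfrak{B}$ onto $\mathfrak{L}_0$. The inverse
sends $\fg$ to $\fg_\ast$ and a morphism $\psi$ to the restriction of
$\psi^\ast$ to the predual.
\end{theorem}

\noindent\textbf{Proof}. On objects this is Theorem \ref{characterization}.
Let $\phi:\fb_1\to\fb_2$ be bounded and linear, let $b\in\fb_1$, and put
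$x=Df(\phi(b))$, $y=Dg(\phi(b))$. By \eqref{formulas} and the chain rule,
\[
\{f\circ\phi,g\circ\phi\}_1(b)-\{f,g\}_2(\phi(b))
=\langle[\phi^\ast x,\phi^\ast y]_1-\phi^\ast[x,y]_2,\,b\rangle.
\]
Since $x$, $y$, and $b$ are arbitrary, $\phi$ is Poisson if and only if
$\phi^\ast$ is a homomorphism. Finally, a bounded linear map
$\psi:\fb_2^\ast\to\fb_1^\ast$ has the form $\phi^\ast$ if and only if
$\psi^\ast\fb_1\subset\fb_2$, and then $\phi=\psi^\ast|_{\fb_1}$.
\quad $\blacksquare$

\section{Preduals of $W^\ast$-algebras}
\label{section: preduals}

A {\bfi $W^\ast$-algebra\/} is a complex $C^\ast$-algebra $\fm$ which is
isometrically the dual of a Banach space $\fm_\ast\subset\fm^\ast$. We fix any
such predual and refer to the weak$^\ast$ topology $\sigma(\fm,\fm_\ast)$ as
the {\bfi $\sigma$-topology\/}. Because the norm of $\fm$ is a dual norm,
\begin{equation}
\label{dual norm}
w_\alpha\stackrel{\sigma}{\longrightarrow}w
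\qquad\text{implies}\qquad
\|w\|\leq\sup_\alpha\|w_\alpha\|.
\end{equation}

From $C^\ast$-algebra theory we use only the continuous functional calculus
and the elementary properties of the order (Murphy [1990], \S\S2.1--2.2). We
need not know that $\fm$ has a unit: functions of a self-adjoint element are
formed in the unitization, which contains $\fm$ isometrically as an ideal. For
self-adjoint $u$ and $v$ and arbitrary $y$,
\begin{equation}
\label{order}
u^2\leq v^2\qquad\text{implies}\qquad\|uy\|\leq\|vy\|,
\end{equation}
since $0\leq y^\ast u^2y\leq y^\ast v^2y$. From Banach space theory we use the
Hahn-Banach theorem and Goldstine's theorem, which states that the closed unit
ball of a Banach space is weak$^\ast$ dense in that of its bidual (Megginson
[1998], \S2.6).

\begin{lemma}
\label{key lemma}
Let $a\in\fm$ be self-adjoint with $\|a\|\leq1$, and let $(x_\alpha)$ be a net
in the closed unit ball of $\fm$. If $x_\alpha\to0$ and $ax_\alpha\to y$ in
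the $\sigma$-topology, then $y=0$.
\end{lemma}

\noindent\textbf{Proof}. Fix an integer $n\geq1$. The functions
$\tau_k(s):=\max(0,1-|ns-k|)$, $k=-n,\dots,n$, add up to $1$ on $[-1,1]$, and
$\tau_k(s)=0$ if $|s-k/n|\geq1/n$. Hence the commuting self-adjoint elements
$e_k:=\tau_k(a)^{1/2}$ and $c_k:=a-k/n$ satisfy
\[
\sum_{k=-n}^n e_k^2=1,\qquad 0\leq e_k\leq1,\qquad
(c_ke_k)^2\leq(e_k/n)^2,\qquad\|c_k\|\leq2.
\]
Fix $k$, put $z:=e_ky\in\fm$, and let $t>0$. Since also
$((t+1)e_k)^2\leq(te_k+1)^2$, two applications of \eqref{order} give
\[
\|c_kz\|\leq\|z\|/n
\qquad\text{and}\qquad
(t+1)\|z\|\leq\|tz+y\|.
\]
Now $c_kx_\alpha=ax_\alpha-(k/n)x_\alpha\to y$ in the $\sigma$-topology. By
\eqref{dual norm} and the identity $\|w\|^2=\|w^\ast w\|$,
\begin{align}
(t+1)^2\|z\|^2
&\leq\|tz+y\|^2\leq\sup_\alpha\|tz+c_kx_\alpha\|^2
\label{only use}\\
&=\sup_\alpha\big\|t^2z^\ast z+t(c_kz)^\ast x_\alpha
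+t\,x_\alpha^\ast(c_kz)+x_\alpha^\ast c_k^2x_\alpha\big\|\nonumber\\
&\leq t^2\|z\|^2+2t\|z\|/n+4.\nonumber
\end{align}
Subtracting $t^2\|z\|^2$, dividing by $2t$, and letting $t\to\infty$, we
obtain $\|z\|^2\leq\|z\|/n$. Thus $\|e_ky\|\leq1/n$ for every $k$, and
\[
\|y\|^2=\Big\|\sum_{k=-n}^n(e_ky)^\ast(e_ky)\Big\|\leq\frac{2n+1}{n^2}.
\]
As $n$ is arbitrary, $y=0$. \quad $\blacksquare$

\begin{theorem}
\label{predual theorem}
The predual $\fm_\ast$ of any $W^\ast$-algebra $\fm$ is a Banach Lie-Poisson
space. Its bracket and its Hamiltonian vector fields are given by
\eqref{formulas}, with $[x,y]=xy-yx$.
\end{theorem}

\noindent\textbf{Proof}. Write $L_ax:=ax$ and $R_ax:=xa$, so that
$\ad_a^\ast=L_a^\ast-R_a^\ast$. By Theorem \ref{characterization} it suffices
to show that $L_a^\ast$ and $R_a^\ast$ preserve $\fm_\ast$. Reversing the
product of $\fm$ gives a $W^\ast$-algebra with the same predual, so we need
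only consider $L_a^\ast$. By linearity we may assume that $a=a^\ast$ and
$\|a\|\leq1$.

Let $\Phi$ be a linear functional of norm at most one on $\fm^\ast$ which
vanishes on $\fm_\ast$. Goldstine's theorem provides a net $(x_\alpha)$ in the
closed unit ball of $\fm$ with $\nu(x_\alpha)\to\Phi(\nu)$ for all
$\nu\in\fm^\ast$. Taking $\nu=b$ and $\nu=L_a^\ast b$ with $b\in\fm_\ast$, we
find
\[
x_\alpha\stackrel{\sigma}{\longrightarrow}0
\qquad\text{and}\qquad
ax_\alpha\stackrel{\sigma}{\longrightarrow}
y:=(\Phi\circ L_a^\ast)|_{\fm_\ast}\in(\fm_\ast)^\ast=\fm.
\]
By Lemma \ref{key lemma}, $y=0$. So every such $\Phi$ vanishes on
$L_a^\ast\fm_\ast$. Since $\fm_\ast$ is norm closed in $\fm^\ast$, the
Hahn-Banach theorem gives $L_a^\ast\fm_\ast\subset\fm_\ast$.
\quad $\blacksquare$
\medskip

The sense in which $W^\ast$-algebras can be viewed as a subcategory of
$\mathfrak{B}$ is the following.

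\begin{corollary}
Passage to the predual is a faithful contravariant functor from the category
of $W^\ast$-algebras and $\sigma$-continuous $\ast$-homomorphisms to
$\mathfrak{B}$.
\end{corollary}

\noindent\textbf{Proof}. By Theorem \ref{predual theorem}, $W^\ast$-algebras
are objects of $\mathfrak{L}_0$. A $\ast$-homomorphism is bounded and
preserves commutators. If it is $\sigma$-continuous, its dual preserves the
$\sigma$-continuous linear functionals, which are the elements of the
preduals. It is thus a morphism of $\mathfrak{L}_0$, and Theorem
\ref{categories} applies. \quad $\blacksquare$

\begin{example}
\normalfont
The bounded operators on a Hilbert space are dual to the trace class operators
under the pairing $\langle x,\rho\rangle=\tr(x\rho)$. Since
$-\tr([x,y]\rho)=\tr(y[x,\rho])$, the formulas \eqref{formulas} become
\[
\{f,g\}(\rho)=\tr\big([Df(\rho),Dg(\rho)]\rho\big),
\qquad X_h(\rho)=[Dh(\rho),\rho].
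\]
This is the structure of Bona [2000]. \quad $\blacklozenge$
\end{example}

\noindent\textbf{Remark}. The estimate of Lemma \ref{key lemma} also proves,
without biduals, the bimodule theorem of Tomiyama [1957] that it has replaced.
Let $E$ be a contractive linear idempotent map of a $C^\ast$-algebra onto a
$C^\ast$-subalgebra $\mathfrak{n}$. Let $a\in\mathfrak{n}$ be a self-adjoint
contraction, let $x\in\ker E$ with $\|x\|\leq1$, and put $y:=E(ax)$. The
convergence hypotheses of the lemma were used only for the second inequality
in \eqref{only use}. That inequality holds here with $x_\alpha=x$, because
$z=e_ky\in\mathfrak{n}$ and $tz+y=E(tz+c_kx)$. Hence $E(ax)=0$. Taking for $x$
a multiple of $w-E(w)$ and using linearity, we get $E(aw)=aE(w)$ for all $w$
and all $a\in\mathfrak{n}$. Reversing the product gives $E(wa)=E(w)a$.
\quad $\blacklozenge$

\section*{References}

\begin{description}

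\item Belti\c{t}\u{a}, D., Goli\'nski, T., and Tumpach, A.B. [2018] Queer
Poisson brackets, {\it J. Geom. Phys.\/} {\bf 132}, 358--362.

\item Blecher, D.P. and Magajna, B. [2005] Duality and operator algebras:
automatic weak$^\ast$ continuity and applications, {\it J. Funct. Anal.\/}
{\bf 224}, 386--407; arXiv:math/0407220.

\item Bona, P. [2000] Extended quantum mechanics, {\it Acta Physica
Slovaca\/} {\bf 50}, 1--198.

\item Daws, M. [2026] $W^\ast$-categories are von Neumann, preprint,
arXiv:2609.30015.

\item Effros, E.G., Ozawa, N., and Ruan, Z.-J. [2001] On injectivity and
nuclearity for operator spaces, {\it Duke Math. J.\/} {\bf 110}, 489--521.

\item Goli\'nski, T., Rahangdale, P., and Tumpach, A.B. [2024] Poisson
structures in the Banach setting: comparison of different approaches,
arXiv:2412.05391.

\item Lie, S. [1890] {\it Theorie der Transformationsgruppen, Zweiter
Abschnitt.\/} Teubner.

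\item Marsden, J.E. and Ratiu, T.S. [1994] {\it Introduction to Mechanics and
Symmetry.\/} Texts in Applied Mathematics {\bf 17}, Springer-Verlag.

\item Megginson, R.E. [1998] {\it An Introduction to Banach Space Theory.\/}
Graduate Texts in Mathematics {\bf 183}, Springer-Verlag.

\item Murphy, G.J. [1990] {\it $C^\ast$-Algebras and Operator Theory.\/}
Academic Press.

\item Neeb, K.-H., Sahlmann, H., and Thiemann, T. [2014] Weak Poisson
structures on infinite dimensional manifolds and hamiltonian actions,
arXiv:1402.6818.

\item Odzijewicz, A. and Ratiu, T.S. [2003] Banach Lie-Poisson spaces and
reduction, {\it Comm. Math. Phys.\/} {\bf 243}, 1--54; arXiv:math/0210207.

\item Pt\'ak, V. and Vrbov\'a, P. [1973] On the spectral function of a normal
operator, {\it Czechoslovak Math. J.\/} {\bf 23}, 615--616.

\item Putnam, C.R. [1971] Ranges of normal and subnormal operators,
{\it Michigan Math. J.\/} {\bf 18}, 33--36.

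\item Sakai, S. [1956] A characterization of $W^\ast$-algebras, {\it Pacific
J. Math.\/} {\bf 6}, 763--773.

\item Sakai, S. [1971] {\it $C^\ast$-Algebras and $W^\ast$-Algebras.\/}
Springer-Verlag.

\item Str\u{a}til\u{a}, \c{S}. [1981] {\it Modular Theory in Operator
Algebras.\/} Abacus Press.

\item Tomiyama, J. [1957] On the projection of norm one in $W^\ast$-algebras,
{\it Proc. Japan Acad.\/} {\bf 33}, 608--612.

\end{description}

\noindent\textbf{Acknowledgments.} Besides the debts recorded in
\S\ref{section: introduction}, two others should be mentioned. The use of all
the translates $a-k/n$ in Lemma \ref{key lemma}, followed by a summation of
squares, was suggested by the known fact that the ranges of the translates of
a normal operator have zero intersection; see Putnam [1971] and Pt\'ak and
Vrbov\'a [1973]. The Hahn-Banach step in the proof of Theorem
\ref{predual theorem} is standard and appears, for instance, in Daws [2026],
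\S3.

\end{document}
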